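\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}^{\langle-\infty\rangle}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\title{Straight Finite Decomposition Complexity and Assembly Maps}
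\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove split injectivity of the $K$- and $L$-theoretic assembly maps for groups with \emph{straight finite decomposition complexity} that have a finite dimensional classifying space for proper actions and a bound on the orders of their finite subgroups. In particular, the injectivity theorem of Kasprowski, Nicas and Rosenthal for regular finite decomposition complexity (regular FDC) remains true for FDC, weak FDC and asymptotic property~C. We also show that their permanence theorem cannot be extended to finite quotients: Fibering Permanence does not imply Finite Quotient Permanence.
\end{abstract}

\maketitle

\section{Introduction}

Finite decomposition complexity (FDC) is a coarse invariant, due to Guentner, Tessera and Yu \cite{GTY12,GTY13}, that implies injectivity results for assembly maps. Ramras, Tessera and Yu \cite{RTY} proved split injectivity in algebraic $K$-theory for groups with FDC and a finite classifying space. For a group $G$ with torsion, the theorems of Kasprowski \cite{Kas15}, \cite[Theorem A.1]{Kas16} and of Bunke, Engel, Kasprowski and Winges \cite{BEKW20} require more: the metric family $\{F\backslash G\mid F\leq G \text{ finite}\}$ must have FDC. It is not known whether FDC passes to quotients by finite groups.

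Kasprowski, Nicas and Rosenthal \cite{KNR} dealt with this problem by strengthening FDC to \emph{regular FDC}, which does pass to such quotients. They obtained split injectivity for groups with regular FDC \cite[Theorem 1.3]{KNR}. In this paper we weaken FDC instead. We use the \emph{straight finite decomposition complexity} (sFDC) of Dranishnikov and Zarichnyi \cite{DZ}, in which all scales are announced before the first decomposition is chosen. There are implications
\[\text{regular FDC}\ \Longrightarrow\ \text{FDC}\ \Longrightarrow\ \text{weak FDC}\ \Longrightarrow\ \text{sFDC},\]
and asymptotic property C also implies sFDC \cite[Section 3]{DZ}. All groups below are countable and carry a proper left-invariant metric.

\begin{thm}\label{thm:inj}
Let $G$ be a group with a finite dimensional model for $\EG$. Suppose that the family $\{F\backslash G\mid F\leq G\text{ finite}\}$ has sFDC. This is the case if $G$ has sFDC and the orders of its finite subgroups are bounded. Then, for any additive $G$-category $\cA$, the assembly map
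\[H_*^G(\EG;\bK_\cA)\to K_*(\cA[G])\]
is split injective.

Suppose in addition that $\cA$ has an involution and that, for each finite $F\leq G$, the groups $K_{-i}(\cA[F])$ vanish for large $i$. Then
\[H_*^G(\EG;\bL_\cA)\to L_*^{\langle-\infty\rangle}(\cA[G])\]
is split injective as well.
\end{thm}

\begin{cor}\label{cor:FDC}
In \cite[Theorem 1.3]{KNR}, regular FDC can be replaced by FDC, by weak FDC, or by asymptotic property C.
\end{cor}

Thus the application that motivated regular FDC holds for FDC itself. The weakening to sFDC is, to our knowledge, new even for groups with a finite classifying space.

We deduce Theorem~\ref{thm:inj} from an isomorphism theorem that makes no assumption on $\EG$. For a $G$-set $J$, let $\cA^J=\prod_J\cA$, with the action $(gA)_{gj}=g(A_j)$.

\begin{thm}\label{thm:iso}
Let $J$ be a $G$-set with finite stabilizers $G_j$ such that $\{G_j\backslash G\mid j\in J\}$ has sFDC. For any additive $G$-category $\cA$, the assembly map
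\[H_*^G(\EG;\bK_{\cA^J})\to K_*(\cA^J[G])\]
is an isomorphism. The same holds in $L^{\langle-\infty\rangle}$-theory if $\cA$ has an involution.
\end{thm}

The vanishing theorems for FDC \cite{GTY12,RTY,BEKW19} alternate between Mayer--Vietoris arguments and enlargements of the control. Each enlargement depends on the pieces, so the next scale can only be chosen once the pieces are known. We postpone all enlargements to the end. An obstruction class is lifted to a homotopy colimit indexed by the pieces and their intersections, and this is done for all possible decompositions at once. The scales then depend only on the class, which is what sFDC requires.

Two ingredients are borrowed. Passing to a product over growing scales, modulo the small ones, is a device from \cite{Bar03,RTY,BEKW19}. The coefficients $\cA^J$ imitate Yu's description of the coarse Baum--Connes conjecture by $\ell^\infty$-coefficients \cite{Yu95}.

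The other main result of \cite{KNR} concerns a collection of metric families that contains the families of finite asymptotic dimension and satisfies Fibering Permanence. By \cite[Theorem 1.1]{KNR}, such a collection has all the permanence properties studied there, with the possible exception of Finite Quotient Permanence. We show that the exception is necessary.

\begin{thm}\label{thm:indep}
There is a collection $\fC$ of metric families that satisfies Fibering Permanence, contains the bounded families and is closed under weak decomposition, but does not satisfy Finite Quotient Permanence. More precisely, $\fC$ contains a family of finite graphs of bounded degree with free $\bZ/2$-actions whose family of quotients is not in $\fC$.
\end{thm}

In particular, $\fC$ contains every family with weak FDC, and hence every family of finite asymptotic dimension.

Some questions remain open. We do not decide whether FDC itself satisfies Finite Quotient Permanence, or whether any of the three implications displayed above is strict. We also do not know whether the bound on finite subgroups can be dropped when only $G$ is assumed to have sFDC, or whether sFDC can be replaced by property A.

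Section~\ref{sec:prelim} recalls the definitions and two known properties of sFDC. Section~\ref{sec:partitions} translates sFDC into a statement about colorings. Theorems~\ref{thm:iso}, \ref{thm:inj} and \ref{thm:indep} are proved in Sections~\ref{sec:iso}, \ref{sec:descent} and \ref{sec:perm}, respectively.

\section{Preliminaries}\label{sec:prelim}

We use the language of metric families as in \cite{GTY13,KNR}. A \emph{metric family} is a set of metric spaces, and it is \emph{bounded} if their diameters have a common bound. Subsets are \emph{$r$-disjoint} if points in different subsets are more than $r$ apart. We write $N_t(A)$ for the union of the closed $t$-balls centered in $A$.

For metric families $\cX$ and $\cY$, write $\cX\xrightarrow{r,n}\cY$ if every $X\in\cX$ is a union $X_0\cup\dots\cup X_n$ in which each $X_i$ is an $r$-disjoint union of members of $\cY$. A family $\cX$ is \emph{$n$-decomposable} over a collection $\fC$ if for each $r>0$ there is a $\cY\in\fC$ with $\cX\xrightarrow{r,n}\cY$. It is \emph{weakly decomposable} over $\fC$ if this holds for some $n\geq1$. The families with \emph{FDC}, respectively \emph{weak FDC}, form the smallest collection that contains the bounded families and is closed under $1$-decomposition, respectively weak decomposition.

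\begin{defi}[\cite{DZ}]
A metric family $\cX$ has \emph{sFDC} if for every sequence $r_1,r_2,\dots$ of positive numbers there is a finite chain
\[\cX=\cX_0\xrightarrow{r_1,1}\cX_1\xrightarrow{r_2,1}\cdots\xrightarrow{r_k,1}\cX_k\]
with $\cX_k$ bounded.
\end{defi}

The results of this section are essentially due to Dydak and Virk \cite[Section 8]{DV}. We include short proofs because we need them for families.

\begin{lemma}\label{lem:peel}
If $\cX\xrightarrow{r,n}\cY$ with $n\geq1$, then $\cX$ is joined to $\cY$ by a chain of $n$ steps of type $(r,1)$. Consequently, weak FDC implies sFDC.
\end{lemma}

\begin{proof}
In step $i<n$, split $X_{i-1}\cup\dots\cup X_n$ into the pieces of $X_{i-1}$ and the single set $X_i\cup\dots\cup X_n$, and keep the pieces found earlier. In step $n$, split $X_{n-1}\cup X_n$ into the pieces of both colors.

Now suppose that $\cX$ is $n$-decomposable over the families with sFDC, and let $r_1,r_2,\dots$ be given. Choose $\cY$ with sFDC and $\cX\xrightarrow{r,n}\cY$, where $r=\max\{r_1,\dots,r_n\}$. Continue the resulting chain by a chain for $\cY$ and $r_{n+1},r_{n+2},\dots$. This shows that sFDC is closed under weak decomposition.
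\end{proof}

If a finite group $F$ acts isometrically on $X$, then $F\backslash X$ has the metric $d(Fx,Fx')=\min_{f\in F}d(x,fx')$.

\begin{prop}\label{prop:quot}
Let $\{X_i\}_{i\in I}$ have sFDC, and let groups $F_i$ of order at most $N$ act isometrically on $X_i$. Then $\{F_i\backslash X_i\}_{i\in I}$ has sFDC.
\end{prop}

\begin{proof}
Denote all the quotient maps by $q$. For a family $\cY$ of subspaces of the $X_i$, let $\cY^t$ consist of all subsets of the sets $N_t(q(Y))$, $Y\in\cY$. We claim that, for $t'=t+2Nr$,
\begin{equation}\label{eq:quot}
\cY\xrightarrow{2t',1}\cY'\quad\text{implies}\quad \cY^t\xrightarrow{r,\,2N-1}(\cY')^{t'}.
\end{equation}

Let $Z\subseteq N_t(q(Y))$ and fix a decomposition of $Y$. For $z\in Z$, let $\nu_k(z)$ be the set of pieces $Y'$ with $z\in N_{t+kr}(q(Y'))$. Then $\nu_0(z)\neq\emptyset$. Also $|\nu_{2N}(z)|\leq 2N$, since each preimage of $z$ is within $t'$ of at most one piece of each color.

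Let $k(z)\leq 2N$ be the least $k\geq1$ with $|\nu_k(z)|\leq k$. For this $k$, the sets $\nu_{k-1}(z)$ and $\nu_k(z)$ are equal and have $k$ elements. If $k(z)=k(z')=k$ and $d(z,z')\leq r$, then $\nu_{k-1}(z)\subseteq\nu_k(z')$, so $\nu_k(z)=\nu_k(z')$. Hence $\{z\mid k(z)=k\}$ is the $r$-disjoint union of the level sets of $\nu_k$ on it. These lie in $(\cY')^{t'}$, which proves \eqref{eq:quot}.

Divide a given sequence of scales into consecutive groups of $2N-1$ terms, with maxima $\rho_1,\rho_2,\dots$. Put $t_0=0$ and $t_m=t_{m-1}+2N\rho_m$. Choose a chain $\cX_0,\dots,\cX_k$ for $\{X_i\}$ and the scales $2t_1,2t_2,\dots$. By \eqref{eq:quot} and Lemma~\ref{lem:peel}, the families $\cX_m^{t_m}$ can be filled in to a chain for the given scales. The last of them is bounded.
\end{proof}

\section{Refinements of partial partitions}\label{sec:partitions}

The purpose of this section is to express sFDC through choices that are made on the whole space and can be applied to all pieces simultaneously.

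Write the metric on $G$ as $d(g,h)=|g^{-1}h|$. On a $G$-set $J$ put
\[d(j,j')=\min\{|g|\mid gj=j'\},\]
with $d=\infty$ between different orbits. The map $G_jg\mapsto g^{-1}j$ is an isometry from $G_j\backslash G$ to the orbit of $j$.

A \emph{partial partition} $P$ of $J$ is a set of disjoint nonempty subsets, called \emph{blocks}, each contained in an orbit. The union of the blocks is $\dom P$, and $j\sim_Pj'$ means that $j$ and $j'$ lie in a common block. We write $P\leq P'$ if $j\sim_Pj'$ implies $j\sim_{P'}j'$. We call $P$ \emph{bounded} if its blocks form a bounded family. For $j\in\dom P$, put
\[B_P(j,R)=\{j'\mid j'\sim_Pj,\ d(j,j')\leq R\}.\]

Let $\Lambda$ be the poset with elements $0$, $1$, $01$ and relations $01<0$, $01<1$. A \emph{coloring} is a map $c\colon J\to\{0,1\}$, and $2^J$ denotes the set of colorings.

\begin{defi}
Let $c\in 2^J$ and $R>0$. For $\lambda\in\{0,1\}$, let $P^\lambda(c,R)$ be the smallest partial partition such that $B_P(j,R)$ lies in a block whenever $j\in\dom P$ and $c(j)=\lambda$. Let $P^{01}(c,R)$ consist of the nonempty intersections of a block of $P^0(c,R)$ with a block of $P^1(c,R)$.
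\end{defi}

We have $P^\lambda(c,R)\leq P$, and $P^\lambda(c,R)$ is monotone in both $P$ and $\lambda\in\Lambda$.

Let $P_\emptyset$ be the partition into orbits, and put $\Omega_n=(2^J)^n$. Given scales $R_1,\dots,R_n$, colorings $\omega=(c_1,\dots,c_n)\in\Omega_n$ and $\sigma=(\lambda_1,\dots,\lambda_n)\in\Lambda^n$, define $P_\sigma(\omega)$ by starting with $P_\emptyset$ and applying $P\mapsto P^{\lambda_m}(c_m,R_m)$ for $m=1,\dots,n$. The result is monotone in $\sigma$.

\begin{prop}\label{prop:colorings}
Suppose that the family of orbits of $J$ has sFDC. For every sequence $R_1,R_2,\dots$ there are $n$ and $\omega\in\Omega_n$ such that $P_\sigma(\omega)$ is bounded for all $\sigma\in\Lambda^n$.
\end{prop}

\begin{proof}
By monotonicity it suffices to treat $\sigma\in\{0,1\}^n$. Put $n_0=t_0=0$ and
\[n_{i+1}=n_i+2^{n_i},\qquad t_{i+1}=t_i+\max\{R_m\mid n_i<m\leq n_{i+1}\}.\]
Choose a chain $\cX_0,\dots,\cX_k$ for the family of orbits and the scales $2t_1,2t_2,\dots$. By induction on $i$, we choose $c_1,\dots,c_{n_i}$ such that, for all $\sigma\in\{0,1\}^{n_i}$, each block of $P_\sigma$ lies in $N_{t_i}(Y)$ for some $Y\in\cX_i$. The case $i=0$ is clear, and the case $i=k$ proves the proposition.

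For the inductive step, assign to each $\sigma\in\{0,1\}^{n_i}$ its own index $m$ with $n_i<m\leq n_{i+1}$. We define $c_m$ separately on each block $b$ of $P_\sigma$, and arbitrarily outside $\dom P_\sigma$. Choose $Y\in\cX_i$ with $b\subseteq N_{t_i}(Y)$, together with its decomposition $Y=Y_0\cup Y_1$. For $j\in b$ choose $y(j)\in Y$ within $t_i$ of $j$, and choose $c_m(j)$ so that $y(j)\in Y_{c_m(j)}$.

Let $Q\leq P_\sigma$ and $\lambda\in\{0,1\}$. Suppose that two balls $B_Q(j,R_m)$ and $B_Q(j',R_m)$ with centers of color $\lambda$ intersect. Then $j\sim_{P_\sigma}j'$ and $d(y(j),y(j'))\leq 2t_{i+1}$, so $y(j)$ and $y(j')$ lie in the same piece of $Y_\lambda$. It follows that each block of $Q^\lambda(c_m,R_m)$ lies in $N_{t_{i+1}}(Y')$ for some $Y'\in\cX_{i+1}$. Finally, if $\sigma'\in\{0,1\}^{n_{i+1}}$ extends $\sigma$, then $P_{\sigma'}\leq Q^\lambda(c_m,R_m)$ for some such $Q$ and $\lambda$.
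\end{proof}

\section{An isomorphism theorem}\label{sec:iso}

This section is devoted to Theorem~\ref{thm:iso}. We first recall the assembly map. We then prove a lifting statement (Proposition~\ref{prop:lift}) and a vanishing statement for bounded partial partitions (Proposition~\ref{prop:bounded}).

Let $E$ be nonconnective $K$-theory of small additive categories, or $L^{\langle-\infty\rangle}$-theory of small additive categories with involution. In the second case, all subcategories and filtrations below are preserved by the involution. We use the following standard facts; see \cite{CP} and \cite[Section 5]{BL12}.
\begin{itemize}
\item[(E1)] $E$ takes equivalences of categories to equivalences of spectra and preserves finite products.
\item[(E2)] $E$ commutes with filtered colimits.
\item[(E3)] If $\cC'\subseteq\cC$ is a Karoubi filtration, then $E\cC'\to E\cC\to E(\cC/\cC')$ is a fiber sequence.
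\end{itemize}

For an additive $G$-category $\cB$ and a $G$-set $S$, let $\cB*_GS$ be the additive category of finite formal sums of pairs $(s,A)$, with $s\in S$ and $A\in\cB$, where
\[\operatorname{Hom}\big((s,A),(s',A')\big)=\bigoplus_{g\in G,\ gs=s'}\cB(gA,A').\]
See \cite{BR,BL10}. The category $\cB*_GG/H$ is equivalent to $\cB[H]:=\cB*_H\pt$, and the functor $S\mapsto E(\cB*_GS)$ takes disjoint unions to wedges.

Let $M$ be any functor from $G$-sets to spectra that takes disjoint unions to wedges, and let $X$ be a simplicial $G$-set. The realization $|M(X_\bullet)|$ computes the equivariant homology of $|X|$ with coefficients in $M$, in the sense of \cite{DL}. In particular, it is invariant under $G$-homotopy equivalences.

Fix a simplicial $G$-set $T$ whose realization is a model for $\EG$. For a functor $\cC$ from $G$-sets to additive categories, put
\[\Theta(\cC)=\operatorname{cofiber}\big(|E\cC(T_\bullet)|\to E\cC(\pt)\big).\]
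Then $\Theta(\cB*_G-)$ is the cofiber of the assembly map with coefficients in $\cB$. By (E2), $\Theta$ commutes with filtered colimits.

In $\cA^J*_GS$, a morphism $(s,A)\to(s',A')$ has components
\[\varphi_{g,j}\colon g(A_j)\to A'_{gj},\qquad j\in J,\quad gs=s',\]
and only finitely many $g$ occur. An object is \emph{supported on} $Y\subseteq J$ if all its entries $A_j$ with $j\notin Y$ are zero. For any $Y$, every object $M$ splits as $M|_Y\oplus M|_{J\setminus Y}$.

\begin{defi}
For a partial partition $P$ of $J$, let $\cC(J,P)(S)$ be the subcategory of $\cA^J*_GS$ whose objects are supported on $\dom P$ and whose morphisms satisfy $\varphi_{g,j}=0$ unless $j\sim_Pgj$. Put $\Theta(J,P)=\Theta(\cC(J,P))$.
\end{defi}

If $P\leq P'$, then $\cC(J,P)\subseteq\cC(J,P')$. Theorem~\ref{thm:iso} asserts that $\Theta(J,P_\emptyset)\simeq0$.

Given a coloring $c$ and $\lambda\in\{0,1\}$, let $Y_t^\lambda$ be the union of the balls $B_P(j,t)$ with $j\in\dom P$ and $c(j)=\lambda$. Let $\cC(J,P)^\lambda$ be the full subcategory of $\cC(J,P)$ on the objects supported on $Y_t^\lambda$ for some $t$. Let $\cC(J,P)^{01}$ be the intersection of these two subcategories. All three increase with $P$.

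\begin{lemma}\label{lem:MV}
The map $\hocolim_{\lambda\in\Lambda}\Theta(\cC(J,P)^\lambda)\to\Theta(J,P)$ is an equivalence.
\end{lemma}

\begin{proof}
Fix $S$ and abbreviate the categories to $\cC$ and $\cC^\lambda$. A morphism involves only finitely many $g$. Hence a morphism in either direction between $M$ and an object of $\cC^1$ factors through $M|_{Y_t^1}$ for large $t$. These summands therefore define Karoubi filtrations $\cC^1\subseteq\cC$ and $\cC^{01}\subseteq\cC^0$.

The functor $\cC^0/\cC^{01}\to\cC/\cC^1$ is full. It is essentially surjective because $M|_{c^{-1}(1)}$ lies in $\cC^1$. It is also faithful: a morphism of $\cC^0$ that factors through $N\in\cC^1$ factors through $N|_{Y_t^0}\in\cC^{01}$ for large $t$. By (E1) and (E3), $E$ takes the square formed by $\cC^{01},\cC^0,\cC^1,\cC$ to a homotopy pushout. This is natural in $S$, and the lemma follows.
\end{proof}

Let $\Omega$ be a set with trivial $G$-action. A family $P=(P(\omega))_{\omega\in\Omega}$ of partial partitions of $J$ is the same thing as a partial partition of $\Omega\times J$. Any map $f\colon\Omega'\to\Omega$ induces a pullback functor $\cC(\Omega\times J,P)\to\cC(\Omega'\times J,P\circ f)$.

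\begin{prop}\label{prop:lift}
Let $J$ be any $G$-set and let $x\in\pi_i\Theta(J,P_\emptyset)$. There is a sequence $R_1,R_2,\dots$ such that, for all $n$ and all $\omega\in\Omega_n$, the class $x$ lies in the image of
\[\pi_i\hocolim_{\sigma\in\Lambda^n}\Theta(J,P_\sigma(\omega))\to\pi_i\Theta(J,P_\emptyset).\]
\end{prop}

\begin{proof}
We construct inductively the numbers $R_n$ and classes
\[x_n\in\pi_i\hocolim_{\sigma\in\Lambda^n}\Theta(\Omega_n\times J,P_\sigma)\]
that map to the pullback of $x$ in $\pi_i\Theta(\Omega_n\times J,P_\emptyset)$. Restricting $x_n$ to a point $\omega\in\Omega_n$ then proves the proposition. Start with $x_0=x$.

Suppose that $R_1,\dots,R_n$ and $x_n$ are given. For $k\geq1$ put
\[W_k=\Omega_n\times2^J\times\{k,k+1,\dots\}.\]
For $\sigma\in\Lambda^n$ and $\lambda\in\Lambda$, define partial partitions of $W_k\times J$ by
\[Q_\sigma(\omega,c,R)=P_\sigma(\omega),\qquad Q_{\sigma,\lambda}(\omega,c,R)=P_\sigma(\omega)^\lambda(c,R).\]
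Color the point $((\omega,c,R),j)$ by $c(j)$. Taking colimits along the restriction functors, put
\begin{gather*}
\cD_\sigma=\colim_k\cC(W_k\times J,Q_\sigma),\qquad \cD_\sigma^\lambda=\colim_k\cC(W_k\times J,Q_\sigma)^\lambda,\\
\cD_{\sigma,\lambda}=\colim_k\cC(W_k\times J,Q_{\sigma,\lambda}).
\end{gather*}
These are subcategories of $\colim_k\cA^{W_k\times J}*_G-$, and they increase with $\sigma$ and $\lambda$.

We claim that
\begin{equation}\label{eq:incl}
\cD_\sigma^\lambda\subseteq\cD_{\sigma,\lambda}\subseteq\cD_\sigma.
\end{equation}
The second inclusion is clear. For the first it suffices to consider $\lambda\in\{0,1\}$, since the case $01$ follows by intersecting. Represent a morphism $\varphi$ of $\cD_\sigma^\lambda$ at a finite stage. Choose $t$ such that its source and target are supported on $Y_t^\lambda$, and $r$ such that only elements with $|g|\leq r$ occur in $\varphi$.

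Work over a point $(\omega,c,R)$ with $R\geq t+r$. There $Y_t^\lambda$ is contained in $\dom Q_{\sigma,\lambda}$. If $\varphi_{g,j}\neq0$, then $j$ and $gj$ both lie in $B_{P_\sigma(\omega)}(a,t+r)$ for some $a$ of color $\lambda$. So they lie in one block of $Q_{\sigma,\lambda}$. Thus $\varphi$ belongs to $\cC(W_k\times J,Q_{\sigma,\lambda})$ once $k\geq t+r$, which proves \eqref{eq:incl}.

The inclusions \eqref{eq:incl} give maps
\[\hocolim_{(\sigma,\lambda)\in\Lambda^{n+1}}\Theta(\cD_\sigma^\lambda)\to\hocolim_{(\sigma,\lambda)\in\Lambda^{n+1}}\Theta(\cD_{\sigma,\lambda})\to\hocolim_{\sigma\in\Lambda^n}\Theta(\cD_\sigma).\]
Their composite is an equivalence, by Lemma~\ref{lem:MV} for the $G$-sets $W_k\times J$ and by (E2). Hence the pullback of $x_n$ to the last term lifts to the middle term. By (E2) again, there are a $k$ and a class
\[y\in\pi_i\hocolim_{(\sigma,\lambda)\in\Lambda^{n+1}}\Theta(W_k\times J,Q_{\sigma,\lambda})\]
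whose image in $\pi_i\hocolim_\sigma\Theta(W_k\times J,Q_\sigma)$ is the pullback of $x_n$. Put $R_{n+1}=k$, and let $x_{n+1}$ be the restriction of $y$ to $\Omega_{n+1}=\Omega_n\times2^J\times\{k\}\subseteq W_k$.
\end{proof}

\begin{prop}\label{prop:bounded}
If $J$ has finite stabilizers and $P$ is bounded, then $\Theta(J,P)\simeq0$.
\end{prop}

\begin{proof}
Let $r$ be at least the diameter of every block. Let $\Gamma_r$ be the subgroupoid of the action groupoid of $J$ generated by the arrows $g\colon j\to gj$ with $|g|\leq r$ and $j\sim_Pgj$. Let $\cC_r\subseteq\cC(J,P)$ have the same objects, and those morphisms whose nonzero components belong to arrows of $\Gamma_r$. Since $\cC(J,P)$ is the increasing union of the $\cC_r$, it suffices to show that $\Theta(\cC_r)\simeq0$.

Choose a base point $j_b$ in each block $b$. For $j\in b$ choose $g_j$ with $|g_j|\leq r$ and $g_jj=j_b$, taking $g_{j_b}=e$. The automorphism group $H_b$ of $j_b$ in $\Gamma_r$ is generated by the elements $g_{gj}\,g\,g_j^{-1}$, where $g\colon j\to gj$ is a generating arrow in $b$. These elements have length at most $3r$. Balls in $G$ are finite, so only finitely many subgroups $H$ occur among the $H_b$. They are finite because $H_b\leq G_{j_b}$.

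The elements $g_j$ take finitely many values. So an object $(s,A)$ of $\cC_r(S)$ is a finite sum of objects $(s,A')$ on whose support $g_j$ has a constant value $g$. Such a summand is isomorphic in $\cC_r(S)$ to $(gs,gA')$, which is supported on base points.

Let $\cB_H\subseteq\cA^J$ be the full subcategory of objects supported on $\{j_b\mid H_b=H\}$. It is an additive $H$-category. The full subcategory of $\cC_r(S)$ on the objects with this support is $\cB_H*_HS$, and there are no nonzero morphisms between these subcategories for different $H$. We obtain an equivalence
\[\bigvee_HE(\cB_H*_HS)\xrightarrow{\ \simeq\ }E\cC_r(S),\]
natural in $S$. Since $H$ is finite, $|T|$ is $H$-equivariantly contractible. Hence $|E(\cB_H*_HT_\bullet)|\to E(\cB_H*_H\pt)$ is an equivalence for each $H$, and $\Theta(\cC_r)\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $x\in\pi_i\Theta(J,P_\emptyset)$, and take the sequence $R_1,R_2,\dots$ of Proposition~\ref{prop:lift}. By Proposition~\ref{prop:colorings} there are $n$ and $\omega$ such that all $P_\sigma(\omega)$ are bounded. By Proposition~\ref{prop:bounded}, $\hocolim_\sigma\Theta(J,P_\sigma(\omega))\simeq0$. Since $x$ lifts to this spectrum, $x=0$.
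\end{proof}

\section{Injectivity of assembly maps}\label{sec:descent}

We now deduce Theorem~\ref{thm:inj} by the descent method of Carlsson and Pedersen \cite{CP}. Versions of this method for finite dimensional $\EG$ are in \cite{Kas15,BEKW20}. We give the argument in the form suited to the coefficients $\cA^J$.

We need one more fact. Nonconnective $K$-theory commutes with arbitrary products of additive categories \cite{Car}. The same is true of $L^{\langle-\infty\rangle}$-theory, provided that there is an $i_0$ such that $K_{-i}$ of every factor vanishes for $i\geq i_0$ \cite{CP,Win}.

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
If $G$ has sFDC and its finite subgroups have bounded order, then $\{F\backslash G\mid F\text{ finite}\}$ has sFDC by Proposition~\ref{prop:quot}. So we assume the latter condition. We may choose $T$ of finite dimension $d$, by barycentrically subdividing a finite dimensional simplicial model \cite[Section 1]{Kas15}.

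Put $M(S,J)=E(\cA^J*_GS)$. This is covariant in $S$ and contravariant in $J$. The map $T\to\pt$ gives a commutative square
\[\xymatrix{
|M(T_\bullet,\pt)|\ar[r]\ar[d]&M(\pt,\pt)\ar[d]\\
\Tot\big([q]\mapsto|M(T_\bullet,T_q)|\big)\ar[r]&\Tot\big([q]\mapsto M(\pt,T_q)\big),
}\]
where $\Tot$ denotes the homotopy limit of a cosimplicial spectrum. The top map is the assembly map. The bottom map is an equivalence by Theorem~\ref{thm:iso}, applied to each $G$-set $T_q$. It remains to show that the left map is an equivalence, since the top map then has a left inverse.

Let $N$ be a contravariant functor from $G$-sets to spectra that takes finite disjoint unions to products. In the $\Tot$-tower of $N(T_\bullet)$, the $q$-th fiber is the $q$-fold loop spectrum of the value of $N$ on the set of nondegenerate $q$-simplices. It vanishes for $q>d$, so $\Tot N(T_\bullet)\simeq\Tot_dN(T_\bullet)$. This applies to $N=M(S,-)$ and to $N=|M(T_\bullet,-)|$.

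The functor $\Tot_d$ is a finite homotopy limit, so it commutes with realizations and wedges of spectra. Each $T_p$ is a disjoint union of orbits $G/F$ with $F$ finite. Therefore it suffices to prove that
\begin{equation}\label{eq:finite}
M(G/F,\pt)\to\Tot\big([q]\mapsto M(G/F,T_q)\big)
\end{equation}
is an equivalence for every finite $F\leq G$.

There is a natural equivalence $M(G/F,J)\simeq E(\cA^J[F])$, and the right side is defined for all $F$-sets $J$. Since $F$ is finite, $\cA^J[F]$ is equivalent to the product of the categories $\cA^O[F]$ over the $F$-orbits $O\subseteq J$. Moreover, $\cA^{F/F'}[F]\simeq\cA[F']$, and $F$ has only finitely many subgroups $F'$. By the product theorem, $J\mapsto E(\cA^J[F])$ takes arbitrary disjoint unions of $F$-sets to products. This is the only use of the hypothesis on lower $K$-groups.

It follows that the target of \eqref{eq:finite} is the value on $|T|$ of an $F$-equivariant cohomology theory in the sense of \cite{DL}. Since $|T|$ is $F$-equivariantly contractible, \eqref{eq:finite} is an equivalence.
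\end{proof}

Corollary~\ref{cor:FDC} follows from Theorem~\ref{thm:inj}, Lemma~\ref{lem:peel} and the fact that asymptotic property C implies sFDC.

\section{Permanence properties}\label{sec:perm}

In this section we prove Theorem~\ref{thm:indep}. We recall the two properties from \cite{KNR}.

A \emph{coarse map} $\Phi\colon\cX\to\cY$ is a set of maps from members of $\cX$ to members of $\cY$, with every member of $\cX$ occurring as a domain. The maps must have a common non-decreasing \emph{control function} $\rho$, meaning that $d(f(x),f(x'))\leq\rho(d(x,x'))$. A collection $\fC$ satisfies \emph{Fibering Permanence} if $\cX\in\fC$ whenever there is a coarse map $\Phi\colon\cX\to\cY$ with $\cY\in\fC$ and $\Phi^{-1}(\cB)\in\fC$ for each bounded family $\cB$ of subspaces of members of $\cY$. It satisfies \emph{Finite Quotient Permanence} if $\{F\backslash X\mid X\in\cX\}\in\fC$ whenever $\cX\in\fC$ and a finite group $F$ acts isometrically on each $X\in\cX$.

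Our collection consists of the families in which all coarse maps from a certain sequence of expanders concentrate. This is a variant of Gromov's obstruction to coarse embeddings \cite{Gro}. We choose the expanders so that their double covers belong to the collection. For related questions about maps between random graphs, see \cite{MN}.

For an odd prime $p$, let $\widetilde H_p$ be the Cayley graph of $SL_2(\mathbb{F}_p)$ with respect to $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Let $H_p$ be its quotient by the involution $\tau=-I$. By Selberg's theorem both families are expanders \cite[Chapter 4]{Lub}, and the girth of $H_p$ tends to infinity \cite{Mar}.

The \emph{density} of a set of vertices is its proportion of all vertices. By expansion, for every $\alpha>0$ there is an integer $R(\alpha)$ with the following property in all of these graphs.
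\begin{itemize}
\item[(C1)] Two sets of density at least $\alpha$ are at distance at most $R(\alpha)$.
\end{itemize}
This has the following consequence.
\begin{itemize}
\item[(C2)] If a set of density at least $3\alpha$ is an $R(\alpha)$-disjoint union, then one of the parts has density at least $\alpha$.
\end{itemize}
Indeed, otherwise some of the parts would have total density in $[\alpha,2\alpha)$, and this union and the rest would violate (C1). Both properties persist when edges are added.

Let $V$ be the vertex set of $H_p$ and let $N=|V|$. For a uniformly random permutation $\pi$ of $V$, let $Y$ be obtained from $H_p$ by adding the \emph{random edges} $e_v=\{v,\pi(v)\}$, $v\in V$. Degrees in $Y$ are at most $6$, so a ball of radius $L$ has at most $7^L$ vertices. Call a map \emph{$(R,L)$-controlled} if it sends points at distance at most $R$ to points at distance at most $L$.

\begin{lemma}\label{lem:rigid}
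Let $\delta>0$ and $L_0\in\bN$, and put $R_0=R(\delta/6)$. There is an $R_1\in\bN$ such that for each $L_1\in\bN$ there is an $\eta>0$ with the following property. For any fixed finite graph $Z$ of degree at most $6$, the following holds with probability tending to $1$ as $p\to\infty$.

Let $Y'$ be obtained from $Y$ by deleting at most $\sqrt N$ random edges, and let $A\subseteq Y'$ have density at least $\delta$. Let $g\colon A\to Y'\sqcup Z$ be $(R_0,L_0)$-controlled and $(R_1,L_1)$-controlled, with fibers of size at most $\eta N$. Then $d_{Y'}(a,g(a))\leq R_1+L_1$ for at least $\eta N$ points $a\in A$.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
K=4\cdot7^{L_0},\qquad \beta=\min\{\delta/6,\,1/(16K)\},\qquad R=R(\beta),\\
R_1=2R+1,\qquad \varepsilon=1/(8K(2L_1+1)).
\end{gather*}
Choose $\eta\leq1/(8K\,7^R)$ so small that $\theta=e\,7^{L_1+R}\eta/\varepsilon$ satisfies $\theta^\varepsilon\leq1/(8\cdot7^{L_0})$. Assume that $N$ is large, in particular that $|Z|\leq N$. Fix a partition $V=V_1\sqcup\dots\sqcup V_K$ into sets of size at least $N/(2K)$. We say that $e_v$ has \emph{class} $k$ if $v\in V_k$.

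Suppose that $Y'$, $A$ and $g$ violate the conclusion. We extract a configuration whose existence is unlikely.

A ball of radius $L_0$ meets at most $K/2$ random edges. So there is a $k$ such that, for at least half of the points $a\in A$, the $L_0$-ball about $g(a)$ meets no edge of class $k$. By (C2), these points contain a set $A'$ of density at least $\delta/6$ that is connected by steps of length at most $R_0$ in $H_p$.

By (C1), all but $\beta N$ vertices $v$ are within distance $R$ of $A'$ in $H_p$. For these $v$ choose a nearest point $a(v)\in A'$, by a rule that depends only on $A'$. The map $v\mapsto a(v)$ is at most $7^R$-to-one.

Let $W$ be the set of $v\in V_k$ such that $e_v$ belongs to $Y'$ and both $a(v)$ and $a(\pi(v))$ are defined. Then
\[|W|\geq N/(2K)-2\beta N-\sqrt N\geq N/(4K).\]
For $v\in W$, the points $a(v)$ and $a(\pi(v))$ are at most $R_1$ apart in $Y'$. Choose a path $\gamma_v$ in $Y'\sqcup Z$ of length at most $L_1$ between their images under $g$.

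If $\gamma_v$ contains $e_v$, then $d_{Y'}(a(v),g(a(v)))\leq R+L_1$. Since the conclusion fails, this happens for fewer than $7^R\eta N\leq N/(8K)$ elements $v$. On the remaining elements of $W$, draw an arrow $v\to w$ if $\gamma_v$ contains $e_w$. This directed graph has no loops and has out-degree at most $L_1$. Its underlying graph is therefore $(2L_1+1)$-colorable, and it has an independent set $S$ with $|S|\geq\varepsilon N$.

Let $Y_S$ be $Y$ with the edges $e_v$, $v\in S$, removed. These edges all have class $k$. Hence, with distances measured in $Y_S\sqcup Z$:
\begin{enumerate}
\item[(i)] if $a,a'\in A'$ are at most $R_0$ apart in $H_p$, then $d(g(a),g(a'))\leq L_0$;
\item[(ii)] $d\big(g(a(v)),g(a(\pi(v)))\big)\leq L_1$ for all $v\in S$.
\end{enumerate}

We now bound the probability that such $S$, $A'$ and $g|_{A'}$ exist. There are at most $4^N$ pairs $(S,A')$. Fix one and condition on $\pi|_{V\setminus S}$, which determines $Y_S$. Following a spanning tree of $A'$ shows that at most $2N\cdot7^{L_0N}$ maps on $A'$ satisfy (i).

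Fix such a map with fibers of size at most $\eta N$. For each $v\in S$, condition (ii) leaves at most $7^{L_1+R}\eta N$ possible values of $\pi(v)$. The restriction $\pi|_S$ is a uniformly random bijection onto the unused values. So (ii) has conditional probability at most
\[\frac{(7^{L_1+R}\eta N)^{|S|}}{|S|!}\leq\theta^{|S|}\leq\theta^{\varepsilon N}.\]
The total probability is at most $4^N\cdot2N\cdot7^{L_0N}\theta^{\varepsilon N}\leq2N\cdot2^{-N}$.
\end{proof}

We also need to remove short cycles. Fix $\ell$ and let $H_p$ have girth greater than $\ell$. A cycle in $Y$ of length at most $\ell$ then uses $j\geq1$ random edges. There are $O_\ell(N^j)$ possible such cycles, and each is present with probability at most $(N-\ell)^{-j}$. So their expected number is $O_\ell(1)$. With probability tending to $1$, we can therefore make the girth greater than $\ell$ by deleting at most $\sqrt N$ random edges.

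We now choose graphs $Y_1,Y_2,\dots$ inductively, using an increasing sequence of primes. Let $Z_n=Y_1\sqcup\dots\sqcup Y_{n-1}$. Choose $Y_n$ of the form $Y'$ so that
\begin{itemize}
\item its girth exceeds $10n(|Z_n|+1)$, and
\item the conclusion of Lemma~\ref{lem:rigid} holds with $Z=Z_n$ whenever $1/\delta$, $L_0$ and $L_1$ are integers not exceeding $n$.
\end{itemize}
Let $X_n$ be the double cover of $Y_n$ obtained from $\widetilde H_p$ by adding a $\tau$-invariant pair of lifts of each random edge of $Y_n$. Then $Y_n=\langle\tau\rangle\backslash X_n$ as a metric space. For every $x\in X_n$, the distance $d(x,\tau x)$ is at least the girth of $Y_n$.

\begin{defi}
A \emph{test} in a metric family $\cX$ is a sequence of maps $f_n\colon A_n\to W_n$ with a common control function, indexed by an infinite subset of $\bN$, such that $W_n\in\cX$ and the subspaces $A_n\subseteq Y_n$ have densities bounded away from zero. The test is \emph{diffuse} if, for every $L$,
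\[\sup_{w\in W_n}\frac{|f_n^{-1}(N_L(\{w\}))|}{|Y_n|}\longrightarrow0.\]
Let $\fC$ be the collection of metric families that admit no diffuse test.
\end{defi}

\begin{prop}\label{prop:C}
The collection $\fC$ contains the bounded families, satisfies Fibering Permanence and is closed under weak decomposition.
\end{prop}

\begin{proof}
The first statement is clear. For the other two, suppose that $(f_n)$ is a diffuse test in $\cX$, with control function $\rho$ and densities at least $\delta$.

Let $\Phi\colon\cX\to\cY$ be coarse, with $\cY\in\fC$. The composite test in $\cY$ is not diffuse. So, along a subsequence, there are balls $B_n$ of a fixed radius whose preimages in $A_n$ have densities bounded away from zero. Restricting $f_n$ to these preimages gives a diffuse test in $\Phi^{-1}(\{B_n\})$. Hence $\Phi^{-1}(\{B_n\})\notin\fC$, which proves Fibering Permanence.

Now let $\alpha=\delta/(3(m+1))$ and $r>\rho(R(\alpha))$, and suppose that $\cX\xrightarrow{r,m}\cY$. For each $n$, one of the $m+1$ colors has a preimage of density at least $3\alpha$. The preimages of its pieces are $R(\alpha)$-disjoint. By (C2), one of them has density at least $\alpha$. Restriction gives a diffuse test in $\cY$. Hence $\cX$ is not weakly decomposable over $\fC$.
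\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
The identity maps form a diffuse test in $\{Y_n\}$, so $\{Y_n\}\notin\fC$. By Proposition~\ref{prop:C}, it remains to show that $\{X_n\}\in\fC$.

Suppose that $f_n\colon A_n\to X_{m(n)}$ is a diffuse test with control function $\rho$ and densities at least $\delta$. We may assume that $1/\delta$ and the values of $\rho$ are positive integers. The projections $g_n\colon A_n\to Y_{m(n)}$ also form a diffuse test, because degrees are bounded and the covers have two sheets. Put $R_0=R(\delta/6)$ and $L_0=\rho(R_0)$. After passing to a subsequence, there are two cases.

First suppose that $m(n)>n$ for all $n$. By (C2), $A_n$ has a subset of density at least $\delta/6$ that is connected by steps of length at most $R_0$. Its image under $g_n$ lies in a ball of radius $L_0|Y_n|$. For $n\geq L_0$ this radius is less than a quarter of the girth of $Y_{m(n)}$, so the ball is isometric to a tree. We obtain a diffuse test in a family of trees. Such a family has asymptotic dimension at most one and so lies in $\fC$, a contradiction.

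Now suppose that $m(n)\leq n$ for all $n$. Take $R_1$ from Lemma~\ref{lem:rigid}, put $L_1=\rho(R_1)$ and $C=R_1+L_1$, and let $\eta$ be the resulting constant. For large $n$ the lemma applies to $g_n$. It shows that $m(n)=n$, and that $d(a,g_n(a))\leq C$ for all $a$ in a set $B_n\subseteq A_n$ of density at least $\eta$.

The map $f_n$ is at most $7^C$-to-one on $B_n$. Hence $f_n(B_n)$ and $\tau f_n(B_n)$ have density at least $\eta'=\eta/(2\cdot7^C)$ in $X_n$. By (C1) there are $a,a'\in B_n$ with $d(f_n(a),\tau f_n(a'))\leq R(\eta')$. Projecting to $Y_n$ gives $d(a,a')\leq R(\eta')+2C$. Therefore
\[d(f_n(a'),\tau f_n(a'))\leq\rho(R(\eta')+2C)+R(\eta').\]
The right side does not depend on $n$, while the left side is at least the girth of $Y_n$. This contradiction completes the proof.
\end{proof}

\end{document}
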